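\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bP{\mathbb{P}}
\newcommand\sA{\mathscr{A}}
\newcommand\sW{\mathscr{W}}
\newcommand\sO{\mathscr{O}}
\newcommand\sM{\mathscr{M}}
\newcommand\sN{\mathscr{N}}
\newcommand\sQ{\mathscr{Q}}
\newcommand\sL{\mathscr{L}}
\newcommand\sK{\mathscr{K}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\brh{\llbracket \hbar \rrbracket}
\renewcommand\hom{\mathscr{H}\!\mathit{om}}
\newcommand\Reg{\mathrm{Reg}}
\newcommand\Loc{\mathrm{Loc}}
\newcommand\sm{\mathrm{sm}}
\newcommand\pd{\partial}
\newcommand\ten{\otimes}
\newcommand\half{\tfrac{1}{2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
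\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove that no algorithm can decide whether a Lagrangian subvariety of $\Cx^8$, given by equations over $\Q$, carries a non-zero coherent sheaf admitting a deformation quantisation. This holds even for Lagrangians whose singularities are products of nodes, for which there are no local obstructions.

The reason is a universality theorem. For every finitely presented group $G$ and central element $J$ with $J^2=1$, we construct such a Lagrangian whose category of regular holonomic DQ modules is the category of finite-dimensional representations of $G$ on which $J$ acts as $-1$. Along the way, we show that square roots of the dualising sheaf always quantise on Lagrangians with these singularities in a symplectic vector space, and we prove a Lagrangian embedding theorem for singular affine surfaces.
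\end{abstract}

\title{Quantisability of singular Lagrangians is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A guiding principle in deformation quantisation is that Lagrangians should give rise to modules. For a smooth Lagrangian, D'Agnolo and Schapira \cite{DS} showed that every square root of the canonical bundle deforms to a module over the canonical quantisation. Baranovsky, Ginzburg, Kaledin and Pecharich \cite{BGKP} gave a complete cohomological criterion for a line bundle to deform, and vector bundles are treated in \cite{BC}. Pridham \cite{Pr} extended the existence theorem to derived Lagrangians, and used it to define an algebraic Fukaya category.

These results leave out singular Lagrangian subvarieties, since a derived Lagrangian which is a closed immersion into a smooth symplectic variety is necessarily smooth. Yet the support of a holonomic module is usually singular, and quantisations of singular Lagrangians have geometric applications, as in \cite{MDT}. It is thus natural to ask which Lagrangians $\Lambda$ are \emph{quantisable}, in the sense that some non-zero coherent $\sO_\Lambda$-module deforms to a module over the quantised structure sheaf. Necessary conditions on the Chern character of such a sheaf are given in \cite{BG}, and the smooth case suggests looking for a criterion in terms of characteristic classes and local conditions at the singular points.

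The purpose of this paper is to show that no computable criterion exists, even for the Moyal product on a vector space. Our main result is Theorem \ref{universalthm}. To every finitely presented group $G$ with a central element $J$ satisfying $J^2=1$, it associates a closed algebraic Lagrangian $\Lambda\subset\Cx^8$, defined over $\Q$, and an equivalence of categories
\[
\left\{\begin{array}{c}\text{regular holonomic}\\ \text{DQ modules along }\Lambda\end{array}\right\}
\simeq
\left\{\begin{array}{c}\text{finite-dimensional representations}\\ \text{of }G\text{ over }\Cx((\hbar))\text{ with }J=-1\end{array}\right\}.
\]
It follows (Theorem \ref{undecthm}) that quantisability is undecidable, and that the least rank of a quantisable vector bundle is not bounded by any computable function of the equations of $\Lambda$. The same statements hold for Lagrangian surfaces in Zariski open subsets of $\Cx^4$. By contrast, every plane curve is quantisable, since we may take the quotient by the left ideal which its equation generates.

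The singularities we use are just products of nodes, which we call crossings. For Lagrangians of this type, Theorem \ref{rootthm} establishes the analogue of the existence theorems of \cite{DS,Pr}: every square root of the dualising sheaf $\omega_\Lambda$ quantises. The difficulty arises when no square root exists. We then have to look for local systems twisted by the gerbe of square roots, and their existence is a question about finite quotients of a fundamental group.

Three things must be done to turn this observation into a theorem. The first is to identify the twisting exactly, to all orders in $\hbar$. We do this by differentiating with respect to $\hbar$, a device which also plays a central role in \cite{DK,Pr}. The second is to exclude all other modules, such as those supported on a single irreducible component. We arrange the topology of the components so that the monodromy around each crossing is forced, and Proposition \ref{localprop} then shows that a module must continue across it. The third is to realise an abstract singular variety as an algebraic Lagrangian. For a fixed finite map to the plane, the possible generating functions form a coherent sheaf, so Proposition \ref{embedprop} can find one by interpolation.

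The local model at a node is familiar from semiclassical analysis \cite{CP}, and our local analysis is a DQ version of part of the classification of \cite{GGM}. For nodal curves, the way in which loops in the dual graph give moduli of microlocal sheaves is described by Bezrukavnikov and Kapranov \cite{BK}. The use of reducible varieties to realise arbitrary fundamental groups is due to Simpson \cite{Si} and Kapovich--Koll\'ar \cite{KK}. The group-theoretic input is a theorem of Slobodskoi \cite{Sl}, and the idea of encoding a word problem in a central sign is borrowed from Slofstra \cite{Slo}.

Our results have two limitations. The Lagrangians we construct are not compact, and we prove nothing about decidability for projective ones. We also consider only sheaves on the reduced Lagrangian, and not on its nilpotent thickenings.

The paper is organised in three sections.

In Section \ref{quantsn}, we study Lagrangians with crossings. After fixing local models (Lemma \ref{chartlemma}) and analysing modules near a singular point (Proposition \ref{localprop}), we quantise square roots of $\omega_\Lambda$. Corollary \ref{rigidcor} then gives topological conditions under which every regular module comes from a twisted local system.

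Section \ref{geomsn} is purely geometric. It constructs surfaces satisfying those conditions with prescribed fundamental group (Proposition \ref{surfaceprop}), and embeds them as Lagrangians.

Section \ref{undecsn} combines these results to prove universality and undecidability.

\subsubsection*{Notation and terminology}

We give $\Cx^{2n}$ co-ordinates $x_1,\dots,x_n,y_1,\dots,y_n$ with $\{y_i,x_j\}=\delta_{ij}$. On an open subset $X\subset\Cx^{2n}$, we write $\sA$ for the sheaf $\sO_X\brh$ in the analytic topology, equipped with the Moyal product
\[
 f\star g=fg+\tfrac{\hbar}{2}\{f,g\}+\cdots .
\]
We set $\sW:=\sA[\hbar^{-1}]$ and $K:=\Cx((\hbar))$. A Lagrangian $\Lambda\subset X$ is a reduced closed analytic subspace of pure dimension $n$ on whose smooth locus $\Lambda_{\sm}$ the symplectic form vanishes.

We use the following facts from \cite[Chapters 1 and 2]{KS}. The sheaf $\sA$ is coherent and Noetherian, and its coherent modules are $\hbar$-adically complete and satisfy Nakayama's lemma. The support of a coherent $\sW$-module is co-isotropic (Gabber's theorem), so such a module vanishes if its support has dimension less than $n$. We also use the standard fact that any two star products quantising the same symplectic form are locally equivalent.

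\section{Quantisations of Lagrangians with crossings}\label{quantsn}

The aim of this section is to describe modules along a Lagrangian with crossings in topological terms.

\subsection{Local models}

\begin{definition}\label{regdef}
Let $\Lambda\subset X$ be a Lagrangian. A \emph{quantisation} of a coherent $\sO_\Lambda$-module $\sF$ is a coherent $\sA$-module $\sM_0$ without $\hbar$-torsion such that $\sM_0/\hbar\cong\sF$. We say that $\Lambda$ is \emph{quantisable} if some non-zero $\sF$ has a quantisation.

We write $\Reg(\Lambda)$ for the category of regular holonomic modules along $\Lambda$. These are the $\sW$-modules which are locally of the form $\sM_0[\hbar^{-1}]$, for $\sM_0$ a quantisation of a coherent $\sO_\Lambda$-module.
\end{definition}

\begin{definition}
For $0\le k\le n$, set $h_i:=x_iy_i$ for $i\le k$ and $h_i:=y_i$ for $i>k$. Let $\Lambda_k\subset\Cx^{2n}$ be the Lagrangian $h_1=\dots=h_n=0$, which is a union of $2^k$ linear subspaces. We say that a complex space of dimension $n$ has \emph{crossings} if its germ at each point is isomorphic to some $(\Lambda_k,0)$.
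\end{definition}

A space with crossings is a local complete intersection, so its dualising sheaf $\omega_\Lambda$ is a line bundle.

\begin{lemma}\label{chartlemma}
Let $\Lambda\subset X$ be a Lagrangian with crossings, and take $p\in\Lambda$. There are Darboux co-ordinates centred at $p$ in which $\Lambda=\Lambda_k$. Moreover, near $p$ there is an equivalence between $\sA$ and the Moyal algebra of these co-ordinates which is the identity modulo $\hbar^2$.
\end{lemma}
\begin{proof}
The first statement is a case of the Darboux--Givental theorem \cite{Gi}, and we recall the argument. An isomorphism between germs in $\Cx^{2n}$ extends to the ambient germs, so we may assume that $\Lambda=\Lambda_k$, with some symplectic form $\varpi$ vanishing on every branch.

The Zariski tangent space $T_0\Lambda_k$ has dimension $n+k$. The only pairs of its co-ordinate vectors not lying in a common branch are $(\pd_{x_i},\pd_{y_i})$ for $i\le k$. The radical of $\varpi(0)$ on $T_0\Lambda_k$ has dimension at most $n-k$, so $\varpi(0)$ is non-zero on each of these pairs. After a linear change of co-ordinates preserving $\Lambda_k$, we may therefore assume that $\varpi$ agrees at $0$ with the standard form $\varpi_0$. The radial primitive of $\varpi-\varpi_0$ pulls back to zero on each branch. The vector field in Moser's argument is thus tangent to each branch, and its flow gives the desired co-ordinates.

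Now take any local equivalence $1+\hbar\Phi_1+\cdots$ between the two star products. Comparing products to first order shows that $\Phi_1$ is a vector field, and comparing commutators to second order shows that it is symplectic. Thus $\Phi_1=\{g,-\}$ locally, and we can remove it by conjugating with $e^{-g}$.
\end{proof}

We refer to the data of Lemma \ref{chartlemma} as a \emph{chart} centred at $p$.

\begin{definition}
Given a chart, set
\[
 \sQ_0:=\sA/\textstyle\sum_i\sA\star h_i,\qquad \sQ:=\sQ_0[\hbar^{-1}],\qquad \theta_i:=\hbar^{-1}h_i\in\sW .
\]
\end{definition}

The elements $h_i$ commute in $\sA$ and form a regular sequence modulo $\hbar$, so the Koszul complex shows that $\sQ_0$ is a quantisation of $\sO_\Lambda$. The commutator $[\theta_i,-]$ is the vector field
\[
 \xi_i:=\begin{cases}x_i\pd_{x_i}-y_i\pd_{y_i}& i\le k,\\ \pd_{x_i}& i>k,\end{cases}
\]
and for $i\le k$ we have
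\begin{equation}\label{xyeq}
 x_i\star y_i=\hbar(\theta_i-\half),\qquad y_i\star x_i=\hbar(\theta_i+\half).
\end{equation}

The operators $\theta_i$ act on every quantisation of an $\sO_\Lambda$-module, and $\hom_{\sW}(\sQ,\sM)$ is the sheaf of sections of $\sM$ killed by all of them. A function on $\Lambda$ killed by all the $\xi_i$ is locally constant, so induction on powers of $\hbar$ gives
\begin{equation}\label{endeq}
 \hom_{\sA}(\sQ_0,\sQ_0)=\Cx\brh,\qquad \hom_{\sW}(\sQ,\sQ)=K
\end{equation}
as sheaves on $\Lambda$.

\subsection{Regular modules near a crossing}

\begin{proposition}\label{localprop}
Take a chart centred at $p$, and a module $\sM\in\Reg(\Lambda)$.
\begin{enumerate}
\item If $p$ is a smooth point, then $\sM\cong\sQ^{\oplus r}$ near $p$, for some $r\ge0$.
\item In general, $\hom_{\sW}(\sQ,\sM)$ is a local system on $\Lambda_{\sm}$. If its monodromy is trivial on every connected component of $\Lambda_{\sm}$ near $p$, then $\sM\cong\sQ^{\oplus r}$ near $p$.
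\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) and \eqref{endeq} imply that on $\Lambda_{\sm}$, the sheaf $\hom_{\sW}(\sQ,\sM)$ is a local system whose sections generate $\sM$. We prove both parts together. Step 2 is vacuous in case (1), so we may use this consequence there.

Write $\sM=\sM_0[\hbar^{-1}]$ and $\sF=\sM_0/\hbar$ as in Definition \ref{regdef}. Let $U$ be a small polydisc centred at $p$, on which we have a surjection $\sA^s\to\sM_0$ with finitely generated kernel $\sK$. By Cartan's Theorem B and completeness, $\sM_0(U)=\sA(U)^s/\sK(U)$, and this is $\hbar$-adically complete with reduction $\sF(U)$.

We give $\sA(U)=\sO(U)\brh$ the product Fr\'echet topology. Then $\sK(U)$ is closed, and similarly on all smaller polydiscs. Indeed, $\sK/\hbar$ is a coherent subsheaf of $\sO^s$, so its sections form a closed subspace. By the open mapping theorem, a convergent sequence in $\sK(U)$ agrees modulo $\hbar$ with a sequence of combinations of the generators having convergent coefficients. We subtract these, divide by $\hbar$ and repeat. In particular, $\sM_0(U)$ is a Fr\'echet space.

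\smallskip
\emph{Step 1: the smooth directions.}
The operators $\theta_j$ for $j>k$ give $\sF$ a flat partial connection in the variables $x_j$. Thus $\sF$ is the pullback of its restriction to the slice on which those variables vanish. By the Poincar\'e lemma with parameters, the Koszul complex of these operators on $\sF(U)$ is exact in positive degrees, so horizontal sections of $\sF$ lift order by order to $\sM_0$. Hence the closed subspace
\[
 H:=\{m\in\sM_0(U)~:~\theta_jm=0\text{ for all }j>k\}
\]
surjects onto the fibre of $\sF$ at $p$.

\smallskip
\emph{Step 2: a torus action.}
For $i\le k$, lift $\theta_i$ to an operator $\tilde\theta_i(a)=\xi_i(a)+a\star A_i$ on row vectors $a\in\sA^s$, where $A_i$ is a matrix over $\sA(U)$. The vector field $\sqrt{-1}\,\xi_i$ generates a circle action on $U$. The equation $\pd_ta_t=\sqrt{-1}\,\tilde\theta_ia_t$ is, at each order in $\hbar$, a linear differential equation along the orbits. It therefore defines an action of $\R$ on the sheaf $\sA^s|_U$, semilinear over the circle action.

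Locally and for small $t$, the solution $a_t$ is the sum of its Taylor series $\sum_l(\sqrt{-1}\,t\tilde\theta_i)^la_0/l!$. Since $\sK$ is closed, finitely generated and stable under $\tilde\theta_i$, the action descends to $\sM_0$. The Taylor series also show that the actions for different $i$ commute on $\sM_0$, and that they commute with all the $\theta_j$.

At time $2\pi$ we obtain an $\sA$-linear automorphism $T_i$ of $\sM_0|_U$. The flow carries a local section killed by $\theta_i$ to its analytic continuation along the orbit. On $\Lambda_{\sm}$, the action of $T_i$ on $\hom_{\sW}(\sQ,\sM)$ is therefore given by monodromy, so $T_i=1$ there by hypothesis. The image of $T_i-1$ on $\sM$ is then supported in dimension less than $n$, so it vanishes by Gabber's theorem.

We thus have a continuous action of the compact torus $(\R/2\pi\Z)^k$ on $H$. Its weight vectors span a dense subspace, so they span the fibre of $\sF$ at $p$.

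\smallskip
\emph{Step 3: conclusion.}
By Nakayama's lemma, $\sM$ is generated near $p$ by finitely many sections $m\in H$ satisfying $\theta_im=a_im$ with $a_i\in\Z$ for $i\le k$. Multiplication by $x_i$ raises $a_i$ by $1$, and multiplication by $y_i$ lowers it by $1$. As $a_i\pm\half\ne0$, equation \eqref{xyeq} shows that each of $x_im$ and $y_im$ generates the same $\sW$-module as $m$. We may therefore assume that all the $a_i$ vanish. In other words, $\sM$ is generated near $p$ by $\hom_{\sW}(\sQ,\sM)_p$.

Choose $K$-linearly independent generators in this space, giving a surjection $\sQ^{\oplus r}\to\sM$ near $p$ with kernel $\sM'$. The reduction of $\sM'\cap\sQ_0^{\oplus r}$ embeds in $\sO_\Lambda^{\oplus r}$, so $\sM'$ is regular. The local system $\hom_{\sW}(\sQ,\sM')\subset K^r$ has trivial monodromy, so the argument above shows that $\sM'$ is generated near $p$ by $\hom_{\sW}(\sQ,\sM')_p$. This is zero by linear independence.
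\end{proof}

\subsection{Square roots of the dualising sheaf}

From now on in this section, $\Lambda\subset X$ is a Lagrangian with crossings. In order to glue the modules $\sQ_0$, we first characterise them without reference to a chart.

If $h$ is a function vanishing on $\Lambda$, then its Hamiltonian vector field is tangent to $\Lambda$. It therefore acts by Lie derivative on $\omega_\Lambda$, and hence on any local square root of $\omega_\Lambda$. On the other hand, if $\sM_0$ is a quantisation of an $\sO_\Lambda$-module, then $\hbar^{-1}h$ induces an operator $\nabla_h$ on $\sM_0/\hbar$.

\begin{definition}\label{stddef}
A quantisation $\sM_0$ of a line bundle on an open subset of $\Lambda$ is \emph{standard} if the following hold.
\begin{enumerate}
\item Locally, $\sM_0/\hbar$ is isomorphic to a square root of $\omega_\Lambda$, in such a way that each $\nabla_h$ is the Lie derivative.
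\item Let $B$ be a local branch of $\Lambda$, and $\sL$ the module $\sQ$ of a chart for the smooth Lagrangian $B$. Then the local system $\hom_{\sW}(\sM_0[\hbar^{-1}],\sL)$ on $B\cap\Lambda_{\sm}$ has monodromy $-1$ around each component of the divisor $B\setminus\Lambda_{\sm}$.
\end{enumerate}
\end{definition}

Note that $\sL$ is locally unique up to isomorphism, by Proposition \ref{localprop}(1) and \eqref{endeq}.

\begin{lemma}\label{stdlemma}
The module $\sQ_0$ of any chart is standard, and every standard module defined near the centre $p$ of the chart is isomorphic to $\sQ_0$ near $p$.
\end{lemma}
\begin{proof}
The equivalence in Lemma \ref{chartlemma} is the identity modulo $\hbar^2$, so we may calculate $\nabla_h$ in the chart. For $h=\sum a_ih_i$, we have $a_i\star h_i\equiv a_ih_i-\frac{\hbar}{2}\xi_i(a_i)$ modulo $\hbar^2$, and hence
\[
 \nabla_h(1)=\half\textstyle\sum_i\xi_i(a_i).
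\]
The sheaf $\omega_\Lambda$ is generated by the residue $\nu$ of $dx_1\cdots dy_n/h_1\cdots h_n$, which is invariant under every $\xi_i$. The Hamiltonian vector field of $h$ restricts to $\sum a_i\xi_i$ on $\Lambda$, so it multiplies $\nu^{1/2}$ by the same function. This proves (1).

By symmetry, it suffices to check (2) on the branch $y=0$. Here $\sL=\sO_B((\hbar))$, with $y_i$ acting as $\hbar\pd_{x_i}$. Thus $\theta_i$ acts as $x_i\pd_{x_i}+\half$ for $i\le k$, and $\hom_{\sW}(\sQ,\sL)$ is spanned by $(x_1\cdots x_k)^{-1/2}$.

Now let $\sM_0$ be standard. Condition (2) for $\sM_0$ and $\sQ_0$ shows that $\hom_{\sW}(\sQ,\sM_0[\hbar^{-1}])$ has trivial monodromy near $p$. By Proposition \ref{localprop}, there is a non-zero germ of a morphism $\sQ_0\to\sM_0$ at $p$, and we may assume that it is not divisible by $\hbar$. Its reduction commutes with the operators $\nabla_h$, so by (1) it is given by a non-zero constant. The morphism is therefore an isomorphism modulo $\hbar$, and hence an isomorphism.
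\end{proof}

\begin{theorem}\label{rootthm}
Let $\Lambda$ be a Lagrangian with crossings in an open subset of $\Cx^{2n}$. Every square root $\sN$ of $\omega_\Lambda$ on an open subset of $\Lambda$ has a standard quantisation $\tilde\sN$. The assignment $\sN\mapsto\tilde\sN$ is compatible with restriction and functorial for isomorphisms of square roots, and it sends the automorphism $-1$ to $-1$.
\end{theorem}
\begin{proof}
By Lemma \ref{stdlemma} and \eqref{endeq}, standard modules form a gerbe on $\Lambda$ with band $\Cx\brh^\times$. We will reduce the band to $\Cx^\times$.

In the global co-ordinates on $\Cx^{2n}$, the operator $E:=\hbar\pd_\hbar+\sum y_i\pd_{y_i}$ is a derivation of $\sA$. Define an \emph{$E$-connection} on a $\sW$-module to be a $\Cx$-linear endomorphism $D$ with $D(am)=E(a)m+aD(m)$.

Such connections exist locally on $\sQ$. Indeed, a chart has its own derivation $E'$ given by the same formula. Since $E'(h_i)=h_i$, this induces an $E'$-connection $D'$ on $\sQ$. The difference $E-E'$ is a $\Cx\brh$-linear derivation of $\sA$, so its leading term is a symplectic vector field. Subtracting inner derivations order by order, we find that $E-E'=\hbar^{-1}[b,-]$ on a polydisc, for some $b\in\sA$. Then $D'+\hbar^{-1}b$ is an $E$-connection.

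For a standard module $\sM_0$, the $E$-connections on $\sM_0[\hbar^{-1}]$ thus form a torsor under $K$. Let $\mathfrak{S}$ be the stack of pairs $(\sM_0,[D])$, where $[D]$ is a section of the quotient of this torsor by $\Cx[\hbar^{-1}]$. That quotient is a torsor under $\hbar\Cx\brh$, on which an automorphism $u\in\Cx\brh^\times$ acts by subtracting $\hbar u^{-1}\pd_\hbar u$. The homomorphism
\[
 \Cx\brh^\times\to\hbar\Cx\brh,\qquad u\mapsto\hbar u^{-1}\pd_\hbar u
\]
is surjective with kernel $\Cx^\times$, so $\mathfrak{S}$ is a gerbe with band $\Cx^\times$.

Let $\mathfrak{N}$ be the stack of line bundles equipped with operators $\nabla_h$ as in Definition \ref{stddef}(1). This is also a gerbe with band $\Cx^\times$. Reduction modulo $\hbar$ gives a morphism $\mathfrak{S}\to\mathfrak{N}$ which is the identity on bands, so is an equivalence. Square roots of $\omega_\Lambda$ define objects of $\mathfrak{N}$, and we obtain $\tilde\sN$ by applying an inverse equivalence.
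\end{proof}

\begin{definition}
Write $\omega_\Lambda^\times$ for the complement of the zero section in the total space of $\omega_\Lambda$. Let $\Loc^{1/2}(\Lambda)$ be the category of local systems of finite-dimensional $K$-vector spaces on $\omega_\Lambda^\times$ with monodromy $-1$ along the fibres.

When $\Lambda$ is connected, let $c\in\pi_1(\omega_\Lambda^\times)$ be the class of the fibre, which is central, and set
\[
 \Pi(\Lambda):=\pi_1(\omega_\Lambda^\times)/\langle c^2\rangle .
\]
\end{definition}

For connected $\Lambda$, the category $\Loc^{1/2}(\Lambda)$ consists of the representations of $\Pi(\Lambda)$ on which $c$ acts as $-1$. In general, an object $V$ amounts to a compatible choice of local system $V_{\sN}$ for each local square root $\sN$, with the automorphism $-1$ of $\sN$ acting as $-1$. The two signs cancel on
\[
 \tilde\sN[\hbar^{-1}]\ten_KV_{\sN},
\]
so these modules glue to an object of $\Reg(\Lambda)$. By \eqref{endeq}, the resulting functor $\Loc^{1/2}(\Lambda)\to\Reg(\Lambda)$ is fully faithful. Its essential image consists of the modules $\sM$ locally isomorphic to $\sQ^{\oplus r}$, with inverse given by $V_{\sN}=\hom_{\sW}(\tilde\sN[\hbar^{-1}],\sM)$.

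\begin{remark}\label{bundlermk}
If $V$ is obtained by extending scalars from a complex local system $V^{\Cx}$ of rank $r$, then the modules $\tilde\sN\ten_{\Cx}V^{\Cx}_{\sN}$ glue to a quantisation of a vector bundle of rank $r$ on $\Lambda$.
\end{remark}

\begin{definition}
We say that a space $\Lambda$ with crossings is \emph{taut} if for every irreducible component $B$, the space $B$ is smooth, $B\cap\Lambda_{\sm}$ is simply connected, and $\omega_\Lambda|_B$ has a square root.
\end{definition}

Beware that the last condition concerns $\omega_\Lambda|_B$, and not $\omega_B$.

\begin{corollary}\label{rigidcor}
If $\Lambda$ is taut, then $\Loc^{1/2}(\Lambda)\to\Reg(\Lambda)$ is an equivalence.
\end{corollary}
\begin{proof}
Take $\sM\in\Reg(\Lambda)$. By Proposition \ref{localprop}(1), its restriction to $\Lambda_{\sm}$ comes from some $V\in\Loc^{1/2}(\Lambda_{\sm})$. If $\sN_B$ is a square root of $\omega_\Lambda|_B$, then $V_{\sN_B}$ is a local system on the simply connected space $B\cap\Lambda_{\sm}$, so is constant.

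Near any point $p$, choose a square root $\sN$ of $\omega_\Lambda$, so that $\tilde\sN\cong\sQ_0$. On each branch $B$ through $p$, the square roots $\sN|_B$ and $\sN_B$ are isomorphic near $p$. Thus $\hom_{\sW}(\sQ,\sM)\cong V_{\sN}$ has trivial monodromy, and Proposition \ref{localprop}(2) applies.
\end{proof}

\section{Lagrangians with prescribed fundamental group}\label{geomsn}

We now construct taut algebraic Lagrangians with given $\Pi(\Lambda)$. All varieties in this section are defined over $\Q$. Each general choice is made in a non-empty Zariski open subset of an affine or projective space over $\Q$, so it can be made rationally.

\subsection{Surfaces associated to square complexes}

Fix a finitely presented group $G$ and a central element $J$ with $J^2=1$. We allow $J=1$. Choose a presentation
\[
 G=\langle g_1,\dots,g_m,J~|~J\text{ central},\ J^2=1,\ r_j(g_1,\dots,g_m)=J^{e_j}\ (1\le j\le l)\rangle
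\]
with $e_j\in\{0,1\}$. Let $\Delta$ be a triangulation, with vertices $1,\dots,N$, of the $2$-complex associated to the presentation $\langle g_1,\dots,g_m~|~r_1,\dots,r_l\rangle$.

Regard each non-empty simplex $\sigma\subset\{1,\dots,N\}$ of $\Delta$ as a vertex of the cube $[0,1]^N$. Let $\Sigma$ be the union of those faces of the cube all of whose vertices are of this form. This is the usual cubical subdivision of $\Delta$, in which each triangle is cut into three squares. We attach a sign $\epsilon(s)$ to each square $s$ of $\Sigma$: one square in the $j$th cell of the presentation complex has sign $(-1)^{e_j}$, and all the others have sign $1$.

On a surface with crossings, we refer to the points with $k=2$ as \emph{quadruple points}. Near such a point, a function is the same as a function on each of the four branches, with adjacent ones agreeing on their common curve.

\begin{definition}\label{typedef}
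A surface $\Lambda$ with crossings is \emph{of type $(\Sigma,\epsilon)$} if the following hold.
\begin{enumerate}
\item Its irreducible components $\Lambda_\sigma$ are smooth and indexed by the vertices of $\Sigma$, and each $\Lambda_\sigma\cap\Lambda_{\sm}$ is simply connected.
\item Its singular locus is the union of smooth connected curves $D_e=\Lambda_\sigma\cap\Lambda_\tau$, indexed by the edges $e=\sigma\tau$ of $\Sigma$.
\item The four components through each quadruple point correspond to a square of $\Sigma$, and every square occurs.
\item The line bundle $\omega_\Lambda$ is obtained by gluing the trivial bundles on the $\Lambda_\sigma$ along the squares $\psi_e^2$ of units $\psi_e$ on the $D_e$. Here $\psi_e$ is inverted when $e$ is reversed, and at a quadruple point corresponding to $s$, the product of the $\psi_e$ around $s$ is $\epsilon(s)$.
\end{enumerate}
\end{definition}

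These conditions are preserved on removing a finite set which contains no quadruple point.

\begin{lemma}\label{pilemma}
A surface $\Lambda$ of type $(\Sigma,\epsilon)$ is taut, and $(\Pi(\Lambda),c)\cong(G,J)$.
\end{lemma}
\begin{proof}
Tautness is immediate from (1) and (4). For the second statement, consider covering spaces of $\omega_\Lambda^\times$ on which $c^2$ acts trivially. Each $\Lambda_\sigma$ is simply connected, so such a covering becomes trivial on the double cover $\Lambda_\sigma\times\Cx^\times\to\omega_\Lambda^\times|_{\Lambda_\sigma}$ given by squaring. Over $\Lambda_\sigma$, it is thus given by a set $V_\sigma$ with an involution $c$.

Multiplication by $\psi_e$ identifies the two double covers over $D_e$. As $D_e$ is connected, a gluing along $D_e$ is a $c$-equivariant bijection $V_\sigma\to V_\tau$. At a quadruple point, the composite of the four identifications is multiplication by $\epsilon(s)$. The gluings are therefore compatible there exactly when the composite bijection around $s$ is the identity for $\epsilon(s)=1$, and is $c$ for $\epsilon(s)=-1$. Merging the squares within each cell of the presentation complex identifies these data with $G$-sets, with $c$ acting as $J$.
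\end{proof}

We will use the following form of the Lefschetz theorem \cite[Part II, \S\S 1.2 and 5.1]{GM}. If $Y$ is a smooth connected variety of dimension $d$ with a quasi-finite morphism to projective space, and $Y'$ is the preimage of a general hyperplane, then $\pi_iY'\to\pi_iY$ is bijective for $i<d-1$.

\begin{proposition}\label{surfaceprop}
There is a surface of type $(\Sigma,\epsilon)$ which is the complement of a finite set in a reduced affine surface.
\end{proposition}
\begin{proof}
We first arrange conditions (1)--(3). Let $P$ be the affine variety of idempotent $3\times3$ matrices of rank $1$. Taking images makes it an $\bA^2$-bundle over $\bP^2$. Let $Y_0,Y_1\subset P$ be the preimages of two distinct lines. These are smooth threefolds meeting transversally in a fibre, and $Y_i$ and $Y_i\setminus Y_{1-i}$ are simply connected.

For each vertex $\sigma\in\{0,1\}^N$ of $\Sigma$, set $Y_\sigma:=\prod_iY_{\sigma_i}\subset P^N$. The intersection $Y_\sigma\cap Y_\tau$ is smooth and connected, and its codimension in $Y_\sigma$ is the number of co-ordinates in which $\sigma$ and $\tau$ differ. The complement in $Y_\sigma$ of all the other components is obtained from a product of copies of $Y_i$ and $Y_i\setminus Y_{1-i}$ by removing a subset of codimension at least $2$. It is therefore simply connected.

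Embed $\bigcup_\sigma Y_\sigma$ as a closed subvariety of affine space, and let $\bar S$ be a general linear section of dimension $2$. By Bertini's theorem, $\bar S$ has crossings except possibly at finitely many points, which correspond to squares of the cube not contained in $\Sigma$. Removing these gives a surface $S$ satisfying (1)--(3), by the Lefschetz theorem.

Next, orient the edges and choose one edge of each square $s$. Choose a regular function $\psi_e$ on each curve $D_e$ whose value at a quadruple point corresponding to $s$ is $\epsilon(s)$ if $e$ is the chosen edge of $s$, and is $1$ otherwise. Remove the zeros of these functions from $S$. The units $\psi_e^2$ have product $1$ at each quadruple point, so they glue the trivial bundles on the components to a line bundle $\sE_0$ on $S$.

Finally, we pass to a double cover on which $\sE_0$ becomes the dualising sheaf. Set $\sE:=\sE_0\ten\omega_S^{-1}$, and let $t$ be the tautological section of $\sE$ on its total space. As $S$ is quasi-affine, we can choose finite-dimensional spaces of sections $s_1$ of $\sE$ and $s_2$ of $\sE^2$ such that the $s_1$ generate $\sE$ and the $s_2$ embed $S$ in projective space. The sections $t^2$, $s_1t$ and $s_2$ then define an injective morphism from the total space to projective space. Let $\Lambda$ be a general hyperplane section, which has an equation of the form
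\[
 t^2+s_1t+s_2=0 .
\]
By the theorems of Bertini and Lefschetz, $\Lambda$ has crossings and again satisfies (1)--(3). By adjunction, $\omega_\Lambda$ is the pullback of $\omega_S\ten\sE=\sE_0$, which gives (4).

The map $\Lambda\to S$ is finite. By Zariski's main theorem, $\Lambda$ is thus a dense open subset with finite complement in a reduced surface finite over $\bar S$.
\end{proof}

\subsection{Lagrangian embeddings}

\begin{proposition}\label{embedprop}
Let $\bar\Lambda$ be a reduced affine variety of pure dimension $2$, and let $\Lambda\subset\bar\Lambda$ be an open subset with crossings and with finite complement. Then there are a finite set $Z\subset\bA^2$ and a closed Lagrangian in $T^*(\bA^2\setminus Z)$ which is isomorphic to the complement in $\Lambda$ of a finite set containing no quadruple point.
\end{proposition}
\begin{proof}
Let $x=(x_1,x_2)\colon\bar\Lambda\to\bA^2$ be a general linear projection. It is finite, and it is \'etale on both branches at a general point of each double curve. At each quadruple point, it sends the tangents of the four double curves to four distinct directions. By Bertini's theorem, all other points in the fibre through a quadruple point are smooth points of $\Lambda$ at which $x$ is \'etale. Choose a curve $C=\{g=0\}\subset\bA^2$ containing the images of $\bar\Lambda\setminus\Lambda$, of the singular locus and of the ramification locus.

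Call a function $f$ on $\bar\Lambda$ \emph{generating} if there are functions $y_1,y_2$ on $\bar\Lambda$ such that
\[
 df=y_1\,dx_1+y_2\,dx_2
\]
on the smooth locus. The functions $y_i$ are then unique, and the map $(x,y)\colon\bar\Lambda\to T^*\bA^2$ pulls the symplectic form back to zero. The generating functions form the kernel $R$ of the map
\[
 d\colon\sO(\bar\Lambda)\to\Omega^1(\bar\Lambda)/(dx_1,dx_2,\text{torsion}),
\]
which is a $\Cx[x_1,x_2]$-linear map of finite modules. Kernels commute with completion. Given local generating functions at the points of finitely many fibres of $x$, we can therefore approximate them all to any order by a single element of $R$. This approximates the functions $y_i$ as well, because $y_i\in\mathfrak{m}^{l-1}\sO(\bar\Lambda)$ whenever $f\in\mathfrak{m}^lR$, for $\mathfrak{m}$ a maximal ideal of $\Cx[x_1,x_2]$.

We claim that local generating functions making $(x,y)$ an embedding exist at the following points.
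\begin{itemize}
\item At a smooth point where $x$ is \'etale, take $f=0$.
\item At a general point of a ramification curve, we may write $x=(t^e,z)$ in suitable local co-ordinates on source and target. Take $f=t^{e+1}$, so that $y_1$ is a non-zero multiple of $t$.
\item At a general point of a double curve, let $\gamma$ be a local equation for its image. Take $f=0$ on one branch and $f=\gamma^2$ on the other.
\item At a quadruple point, let $\gamma_1,\dots,\gamma_4$ be local equations for the images of the four double curves, in cyclic order. Their tangents are distinct, so any three of the $\gamma_i^2$ form a basis of $\mathfrak{m}^2/\mathfrak{m}^3$. There is thus a relation $\sum u_i\gamma_i^2=0$ in which every $u_i$ is a unit. On the four branches, take
\[
 f=0,\qquad u_1\gamma_1^2,\qquad u_1\gamma_1^2+u_2\gamma_2^2,\qquad -u_4\gamma_4^2 .
\]
These functions and their first derivatives agree along the double curves, so $f$ is generating. The Hessian of $u_1\gamma_1^2+u_2\gamma_2^2$ is non-degenerate, so the first and third branches have transverse images. Hence $(x,y)$ is injective on the $4$-dimensional Zariski tangent space.
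\end{itemize}

Let $F\subset C$ be a finite set consisting of the images of the quadruple points and a general point of each component of $C$. Every point of $x^{-1}(F)$ is of one of the four kinds above. By adding linear functions of $x$ to the local solutions, we can arrange that $y$ separates the points of each fibre. Approximating, we obtain $f\in R$ for which $(x,y)$ is a closed immersion over a neighbourhood of $F$, and hence over all but finitely many points of $C$.

Over $\bA^2\setminus C$ the map $x$ is \'etale, so $(x,y)$ only fails to be a closed immersion where $y(p)=y(p')$ for distinct points $p,p'$ of one fibre. Such pairs $(p,p')$ are parametrised by a surface. For large $l$ we have $g^l\sO(\bar\Lambda)\subset R$. Choose a finite-dimensional subspace $R'\subset R$, defined over $\Q$, which contains both $f$ and $g^lV$, where $V\subset\sO(\bar\Lambda)$ separates $1$-jets at all pairs of points. For each pair, the equation $y(p)=y(p')$ imposes two independent linear conditions on $R'$. For a general element of $R'$ it thus has only finitely many solutions.

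Being a closed immersion near $F$ is an open condition on $R'$. A general element of $R'$ therefore gives a closed immersion outside a finite subset of $\bA^2\setminus F$. We take $Z$ to be the union of this set with $x(\bar\Lambda\setminus\Lambda)$.
\end{proof}

\begin{lemma}\label{closedlemma}
Let $Z\subset\bA^2$ be finite, and let $\Lambda\subset T^*(\bA^2\setminus Z)$ be a closed Lagrangian which is connected and taut. Then there is a taut closed Lagrangian $\Lambda^\sharp\subset\Cx^8$ with $(\Pi(\Lambda^\sharp),c)\cong(\Pi(\Lambda),c)$.
\end{lemma}
\begin{proof}
A finite subset of the plane is the zero set of two polynomials, so write $Z=\{q_1=q_2=0\}$. Let $H\subset\bA^4$ be the smooth hypersurface with equation
\[
 \phi(x,u):=q_1(x)u_1+q_2(x)u_2-1=0 .
\]
This is an $\bA^1$-bundle over $\bA^2\setminus Z$, whose relative tangent bundle is trivialised by $q_2\pd_{u_1}-q_1\pd_{u_2}$. Set $\Lambda^\sharp:=(\Lambda\times_{\bA^2}H)\times\bA^1$, and map it to $T^*\bA^4$ by sending $(x,y,u,s)$ to the covector $y\,dx+s\,d\phi$ at $(x,u)$.

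This is a closed immersion, since $s=\sum u_i\cdot sq_i$ can be recovered from the $du$-components, and then $y$ from the $dx$-components. The Liouville form pulls back to $y\,dx$, so the image is Lagrangian. The projection $\Lambda^\sharp\to\Lambda$ is a smooth fibre bundle with contractible fibres and trivial relative canonical bundle, which gives the remaining statements.
\end{proof}

\section{Universality and undecidability}\label{undecsn}

\subsection{Universality}

\begin{theorem}\label{universalthm}
Let $G$ be a finitely presented group, and $J\in G$ a central element with $J^2=1$. There is a closed algebraic Lagrangian $\Lambda\subset\Cx^8$ with crossings, defined over $\Q$, such that $\Reg(\Lambda)$ is equivalent to the category of finite-dimensional representations of $G$ over $\Cx((\hbar))$ on which $J$ acts as $-1$. Every such representation of dimension $r$ defined over $\Cx$ gives a quantisation of a vector bundle of rank $r$ on $\Lambda$.

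Equations for $\Lambda$ can be computed from a presentation of $(G,J)$. The same statements hold for a Lagrangian surface in a Zariski open subset of $\Cx^4$.
\end{theorem}
\begin{proof}
Propositions \ref{surfaceprop} and \ref{embedprop} give a Lagrangian surface of type $(\Sigma,\epsilon)$. By Lemmas \ref{pilemma} and \ref{closedlemma}, both it and the associated Lagrangian in $\Cx^8$ are taut, with $(\Pi,c)\cong(G,J)$. The statements about modules now follow from Corollary \ref{rigidcor} and Remark \ref{bundlermk}.

For computability, we show that each property we have used admits a finite certificate which can be checked mechanically. By elimination theory, we can decide whether given equations and inequations define a Lagrangian with smooth components. Having crossings is certified by an \'etale cover equipped with \'etale maps to the models $\Lambda_k$, and such a cover exists over $\bar\Q$ by Artin approximation.

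Semi-algebraic sets can be triangulated effectively \cite[Chapter 5]{BPR}. We can therefore compute presentations of $\pi_1(B\cap\Lambda_{\sm})$ and of $(\Pi(\Lambda),c)$. We can also test whether $\omega_\Lambda|_B$ has a square root, since this asks for a class in $\mathrm{H}^1(\omega_\Lambda^\times|_B,\Z/2)$ which is non-zero on the fibre. Triviality of a finitely presented group, and the existence of an isomorphism $(\Pi(\Lambda),c)\cong(G,J)$, are certified by finitely many derivations from the relations.

We now enumerate all systems of equations over $\Q$ together with all potential certificates. This search terminates by the existence statement.
\end{proof}

\begin{examples}
\begin{enumerate}
\item For any finitely presented group $\Gamma$, take $G=\Gamma\times\langle J\rangle$ with $J$ of order $2$. Then $\Reg(\Lambda)$ is the category of all finite-dimensional representations of $\Gamma$ over $K$.
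\item If $J=1$, then $\Lambda$ is not quantisable, although $\sO_\Lambda$ can be quantised near every point.
\item If $G$ is an extraspecial group of order $2^{2m+1}$ with centre $\langle J\rangle$, then $\Lambda$ is quantisable, and the least rank of a quantisable vector bundle is $2^m$.
\end{enumerate}
\end{examples}

\subsection{Undecidability}

Slobodskoi's theorem \cite{Sl} (see also \cite{BW}) states that no algorithm can decide, given a finite presentation of a group $\Gamma$ and a word $w$, whether $w$ has non-trivial image in some finite quotient of $\Gamma$. The next lemma converts this into a question about a central sign.

\begin{lemma}\label{signlemma}
Given a finitely presented group $\Gamma$ and $w\in\Gamma$, set
\[
 G:=\langle\Gamma,a,b,J~|~J\text{ central},\ J^2=1,\ [a,b]=1,\ [a,wbw^{-1}]=J\rangle .
\]
The following are equivalent.
\begin{enumerate}
\item The element $w$ has non-trivial image in some finite quotient of $\Gamma$.
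\item The group $G$ has a non-zero finite-dimensional representation over $\Cx$ with $J=-1$.
\item The group $G$ has a non-zero finite-dimensional representation over $K$ with $J=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $w\ne1$ in a finite quotient $F$. Let $\Gamma$ act on $\bigotimes_{f\in F}\Cx^2$, permuting the factors by left multiplication. Choose two anticommuting invertible matrices $A,B$. Let $b$ act as $B$ on the factor indexed by $1$, and let $a$ act as $A$ on the factor indexed by $w$. Then $a$ commutes with $b$ and anticommutes with $wbw^{-1}$, which gives (2). Extending scalars gives (3).

In a representation as in (3), the element $w$ acts non-trivially, since otherwise the last two relations would give $J=1$. Finitely generated linear groups are residually finite by Malcev's theorem, which gives (1).
\end{proof}

\begin{theorem}\label{undecthm}
No algorithm can decide, given equations over $\Q$ for a closed Lagrangian $\Lambda\subset\Cx^8$ with crossings, whether $\Lambda$ is quantisable. The same holds for the question of whether some non-zero vector bundle on $\Lambda$ has a quantisation.

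Moreover, among those $\Lambda$ for which such a bundle exists, its least rank is not bounded by any computable function of the equations. All these statements also hold for Lagrangian surfaces in Zariski open subsets of $\Cx^4$.
\end{theorem}
\begin{proof}
Given $(\Gamma,w)$, form the group $G$ of Lemma \ref{signlemma} and compute the Lagrangian $\Lambda$ of Theorem \ref{universalthm}. If $w$ survives in a finite quotient, then $\Lambda$ carries a non-zero quantisable vector bundle, by Lemma \ref{signlemma}(2). Conversely, a quantisation $\sM_0$ of any non-zero coherent $\sO_\Lambda$-module gives a non-zero object $\sM_0[\hbar^{-1}]$ of $\Reg(\Lambda)$, so $w$ survives by Lemma \ref{signlemma}(3). An algorithm for either question would thus contradict Slobodskoi's theorem.

The generic rank of $\sM_0/\hbar$ along a component of $\Lambda$ depends only on $\sM_0[\hbar^{-1}]$. A quantisation of a bundle of rank $r$ therefore gives a representation of dimension $r$ over $K$ with $J=-1$, and hence one over $\Cx$ by the Nullstellensatz. For fixed $r$, the existence of such a representation amounts to solvability over $\Cx$ of finitely many polynomial equations with integer coefficients, which is decidable. A computable bound on the least rank would thus also contradict Slobodskoi's theorem.
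\end{proof}

\end{document}
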